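# Dense Weak Hiding of Linear Maps: The Round Complexity of Distributed Convex Learning from I.I.D. Data

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose that $M$ machines each hold $n$ independent samples from one distribution. With all data in one place, a convex $G$-Lipschitz loss can be learned over a ball of radius $B$ with excess risk $O(GB/\sqrt{Mn})$. The number of communication rounds needed to reach this rate has been open. We prove that every $R$-round protocol has worst-case excess risk
$$\Omega\Big(\frac{GB}{\sqrt{Mn}}+\frac{GB}{\sqrt n\,R\log M}\Big)$$
in high dimension. The machines may inspect their samples completely and compute anything. We also give a protocol that attains this rate without the logarithm. Thus $\sqrt M$ rounds are necessary and sufficient, up to a factor $\log M$.

For $H$-smooth losses the answer is $\min\{\sqrt M,\,(M/n)^{1/4}\sqrt{HB/G}\}$, again up to logarithmic terms.

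The lower bounds adapt the *dense weak hiding* of Peng, Tang, and Jia. We hide linear maps instead of directions, so that every sample is a weakly biased copy of a whole chain of matrices. A Gaussian identity then moves the hidden chain onto the machines' private noise. This turns a problem with correlated inputs into a weighted sum of problems with independent inputs.

## 1 Introduction

Distributed learning minimizes a population risk $F(x)=\mathbb E f(x;z)$ from samples stored on several machines. In the basic setting the samples are i.i.d., local computation is cheap, and synchronization is expensive. The goal is to match the centralized rate $GB/\sqrt{Mn}$ in as few rounds as possible (Shamir and Srebro, 2014).

For Lipschitz losses, the best dimension-free upper bound known to us is $O(\min\{M,\sqrt{Mn}\})$ rounds. The standard lower bounds do not apply. Arjevani and Shamir (2015) prove multi-round bounds under a structural assumption on local computation, and point out that their instances do not arise from randomly partitioned data. They leave open both assumption-free bounds beyond one round and the attainable performance for similar nonsmooth local objectives. This gives our first question. *How many rounds does an arbitrary protocol need to learn a convex Lipschitz loss from i.i.d. data?*

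The usual constructions give different links of a chain to different machines. With i.i.d. data, every machine has the same kind of information about every link, and the inputs of different machines are correlated. Dense weak hiding (Peng et al., 2026) fits this situation: it spreads each hidden direction over all components with bias $\rho\asymp n^{-1/2}$. However, its gates are nonconvex and contain the hidden directions, which a machine that reads a whole sample would see.

We remove the gates and hide matrices. Each sample contains $\rho\Theta_j$ plus Gaussian noise for every link $j\le T$. Small risk requires an output correlated with $\Theta_T\cdots\Theta_1u_0$, where $u_0$ is public. Up to a term that vanishes with the dimension, we show that
$$\text{correlation}\le(2\rho\sqrt n)^T M^R,\qquad\text{while small correlation forces}\qquad \text{excess risk}\gtrsim\frac{\rho\,GB}{T}.$$
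The choices $\rho\asymp n^{-1/2}$ and $T\asymp R\log M$ give the lower bound.

Smooth losses raise a second question. Lee et al. (2017) use variance reduction to save rounds on randomly allocated data, and prove near-optimality within a restricted class of first-order methods. *Can an unrestricted protocol do substantially better?* The same construction shows that it cannot.

**Contributions.**

1. **Dense weak hiding of linear maps.** We give a convex hard instance with i.i.d. samples, and a reduction from correlated to independent inputs.
2. **Assumption-free round lower bounds.** They cover Lipschitz and smooth losses. Only the total number of bits is restricted.
3. **A protocol with $\sqrt M$ rounds for Lipschitz losses.** It accelerates the expected Moreau envelope of a machine's empirical risk.
4. **A characterization at every smoothness level,** up to logarithmic terms.

**Table 1.** Rounds needed for excess risk $O(GB/\sqrt{Mn})$. Here $R_\star=\min\{\sqrt M,(M/n)^{1/4}\sqrt{HB/G}\}$.

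| Losses | Result | Rounds | Protocol class | Reference |
|---|---|---|---|---|
| Lipschitz | Upper | $O(M)$ | SGD passed between machines | folklore |
| Lipschitz | Upper | $O(\sqrt{Mn})$ | smoothing of single samples | Woodworth et al. (2018) |
| Lipschitz | **New upper** | $O(\sqrt M)$ | averaged envelopes | **Theorem 3.2** |
| Lipschitz | **New lower** | $\Omega(\sqrt M/\log M)$ | **all protocols** | **Theorem 3.1** |
| Smooth | Upper | $O(R_\star+\log M)$ | envelopes or variance reduction | Theorem 3.2; cf. Lee et al. (2017) |
| Smooth | **New lower** | $\Omega(R_\star/\log M)$ | **all protocols** | **Theorem 3.1** |

## 2 Related Work

**Statistical rates in few rounds.** One-shot averaging works under strong convexity and higher-order smoothness (Zhang et al., 2013). DANE and DiSCO exploit the similarity of local Hessians (Shamir et al., 2014; Zhang and Xiao, 2015). Lee et al. (2017) obtain $\widetilde O(1+\sqrt{\kappa/n})$ rounds for smooth empirical risks with condition number $\kappa$. Our smooth upper bound is a population version of that result, included to make the comparison exact. The methods above need smoothness.

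**Round lower bounds.** Arjevani and Shamir (2015) are the closest predecessor. Their multi-round bounds restrict iterates to a generalized span, and their assumption-free bound covers one round. Neither uses i.i.d. data. Lee et al. (2017) treat random allocation, but only for smooth objectives and restricted methods. To our knowledge, no earlier bound gives a polynomial number of rounds for unrestricted protocols with i.i.d. data.

**Relation to oracle lower bounds.** Woodworth et al. (2018, 2021) limit the stochastic oracle calls made between rounds. The 2021 paper asks what changes in statistical learning, where samples are well-behaved losses that can be accessed repeatedly. We study the case of unlimited access and finite messages. Matrix–vector lower bounds for linear systems (Dereziński et al., 2026) also restrict access to the data, so they do not apply here.

**Proof techniques.** The weakly biased table, its exact mean, and the balance between bias and chain length come from Peng et al. (2026). Our loss is a vector-valued form of the chains of Nesterov (2004) and Arjevani and Shamir (2015). The transfer identity is a form of Gaussian integration by parts. The induction over rounds follows pointer chasing (Nisan and Wigderson, 1993), with a transport inequality measuring what is known about a vector. Averages of local Moreau envelopes appear in personalized federated learning (Dinh et al., 2020). Stability of proximal steps is standard (Shalev-Shwartz et al., 2010; Wang et al., 2017).

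## 3 Setting and Main Results

Let $\mathcal X=\{x\in\mathbb R^d:\|x\|\le B\}$. Write $f\in\mathcal L(G,H)$ if every $f(\cdot;z)$ is convex and $G$-Lipschitz on $\mathbb R^d$ and has an $H$-Lipschitz gradient. The value $H=\infty$ removes the last condition. For a distribution $P$ under which the loss is integrable, set $F(x)=\mathbb E_{z\sim P}f(x;z)$ and $F^*=\min_{\mathcal X}F$. Matrix norms are operator norms unless marked otherwise. The letters $c,C$ denote universal positive constants.

**Protocols.** Each of $M\ge2$ machines holds $n$ samples from $P$, and all $Mn$ samples are independent. The loss is known and $P$ is not. In each of $R\ge1$ rounds, the machines simultaneously broadcast bit strings of prescribed, possibly zero, lengths. Let $s$ be the total length. The output $\widehat x\in\mathcal X$ is a function of the messages and a shared random seed.

**Algorithmic scope.** A message may be any measurable function of the sender's samples, the earlier rounds, and the seed. There is no oracle and no span condition. Some bound on $s$ is necessary, since otherwise the machines could pool their data in one round.

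Define
$$\operatorname{Err}(R)=\frac{GB}{\sqrt{Mn}}+\min\Big\{\frac{GB}{R\sqrt n},\ \frac{HB^2}{nR^2}\Big\}.$$

**Theorem 3.1 (Lower bound for arbitrary protocols).** For all $M,n,R$ there is a number $\Lambda$, with $\log\Lambda=O(R\log M\cdot\log(MnR))$, for which the following holds. Let $d\ge\Lambda$, $G,B>0$, and $H\in(0,\infty]$. There is a loss $f\in\mathcal L(G,H)$ such that every $R$-round protocol with $s\le d^2/\Lambda$ satisfies, for some $P$,
$$\mathbb E F(\widehat x)-F^*\ge c\operatorname{Err}(R\log_2M).$$

Since $\Lambda$ does not depend on $d$, the theorem covers $s=d^{2-\delta}$ for every fixed $\delta>0$ and all large $d$.

**Theorem 3.2 (Upper bounds).** For every $d$ and $f\in\mathcal L(G,H)$, there is an $R$-round protocol such that, for every $P$,
$$\mathbb EF(\widehat x)-F^*\le C\Big(\frac{GB}{\sqrt{Mn}}+\frac{GB}{R\sqrt n}\Big).$$
If $R\ge2\log_2M+5$, the right side can be replaced by $C\operatorname{Err}(R)$. Each machine sends at most one message, of $O(d\log(dMn))$ bits.

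Solving for $R$ gives the round complexity.

**Corollary 3.3 (Rounds needed for the centralized rate).** Excess risk $O(GB/\sqrt{Mn})$ is attainable in $O(R_\star+\log M)$ rounds. Under the conditions of Theorem 3.1, it requires $\Omega(R_\star/\log M)$ rounds. For $H=\infty$, one has $R_\star=\sqrt M$.

## 4 Dense Weak Hiding of Linear Maps

The construction has three parts: hidden tables, samples that are weakly biased toward them, and a convex chain. Fix
$$T=\lceil2R\log_2M\rceil+8,\qquad \rho=\frac1{4\sqrt n},\qquad A=160000\,nT^2 .$$
Take an integer $D\ge32AT$ and put $D_j=A^jD$. Let $\Gamma_j$ be the law of a $D_j\times D_{j-1}$ matrix with independent $\mathcal N(0,1/D_j)$ entries. Such a matrix is nearly an isometric embedding.

**Hidden tables.** Draw independent $\Theta_j\sim\Gamma_j$ for $j\le T$. Fix a unit vector $u_0\in\mathbb R^{D}$ and set $u_j=\Theta_ju_{j-1}$.

**Weakly biased samples.** Given $\Theta$, a sample is $z=(S_1,\dots,S_T)$, where
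$$S_j=\rho\Theta_j+N_j,\qquad N_j\sim\Gamma_j\text{ independently}.$$
The population mean is exactly $\rho\Theta_j$. A machine that averages its samples sees each table with signal-to-noise ratio $\rho\sqrt n=1/4$.

**Convex chain.** Let $[S]$ denote $S$ with its singular values truncated at $3$. Set
$$b=\frac B{2\sqrt T},\qquad w=\frac G{4\sqrt T},\qquad\beta=\frac H{16},\qquad h(r)=\max_{0\le p\le w}\Big(pr-\frac{p^2}{2\beta}\Big).$$
Write $x=(x_1,\dots,x_T)$ with $x_j\in\mathbb R^{D_j}$, ignoring any remaining coordinates. With the constant $x_0=bu_0$, define
$$f(x;z)=\sum_{j=1}^Th\big(\|\rho x_{j-1}-[S_j]^\top x_j\|\big).\tag{1}$$
The loss is public. The hidden tables enter only through the law of $z$.

Put $\tau=\rho b/(5T)$ and $\varphi(r)=\min\{wr,\beta r^2\}$ for $r>0$.

**Proposition 4.1 (Properties of the chain).** The loss (1) belongs to $\mathcal L(G,H)$. There is an event $\mathcal E$, determined by $\Theta$, with $\mathbb P(\mathcal E^c)\le1/(256T)$, on which every $x\in\mathcal X$ satisfies
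$$F(x)-F^*\ge T\,h\Big(\frac{\rho\,(b-\langle u_T,x_T\rangle)}{2T}-\frac\tau4\Big)-\frac{T\varphi(\tau)}4 .\tag{2}$$

**Origin of the $1/\sqrt n$ factor.** For a fixed $x_j$, the noise $N_j^\top x_j$ is short, because $N_j^\top$ maps into a much smaller space. The population therefore sees a chain of strength $\rho$, although single samples have links of unit strength. A machine can apply one link with constant correlation. Applying several links multiplies these correlations, and this decay takes the place of the gate.

## 5 Information Cost of Following the Chain

Fix the seed. Let $N_{m,i,j}$ be the noise in table $j$ of sample $i$ on machine $m$. Set
$$\bar N_{m,j}=n^{-1/2}\sum_{i=1}^nN_{m,i,j}\sim\Gamma_j .$$
For a word $\omega\in[M]^T$, define $u_\omega=\bar N_{\omega_T,T}\cdots\bar N_{\omega_1,1}u_0$. A *run* of $\omega$ is a maximal interval on which its letter is constant.

### 5.1 Transfer to private noise

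**Lemma 5.1 (Transfer identity).** Every bounded vector-valued function $v$ of the $Mn$ samples satisfies
$$\mathbb E\langle v,u_T\rangle=(\rho\sqrt n)^T\sum_{\omega\in[M]^T}\mathbb E\langle v,u_\omega\rangle .$$

The right side does not mention $\Theta$ except through $v$. We may therefore condition on $\Theta$, after which the machines have independent inputs.

### 5.2 Sequential composition across runs

Each term asks the protocol to apply privately held matrices to $u_0$. Every change of owner costs a round.

**Lemma 5.2 (Words with many runs).** Let $v$ be a function of the transcript with $\|v\|\le1$. If $\omega$ has more than $R$ runs, then
$$|\mathbb E\langle v,u_\omega\rangle|\le120^T\,\frac{\sqrt{s+D}}D .$$

**Proposition 5.3 (Correlation with the last direction).** For the same $v$,
$$\mathbb E\langle v,u_T\rangle\le2^{-T}M^R+(30M)^T\frac{\sqrt{s+D}}D .\tag{3}$$

*Proof.* Every term in Lemma 5.1 is at most $(\mathbb E\|u_\omega\|^2)^{1/2}=1$. A word with at most $R$ runs is specified by its change points and at most $R$ letters, so there are at most $2^TM^R$ such words. Apply Lemma 5.2 to the others, of which there are at most $M^T$. Multiply by $(\rho\sqrt n)^T=4^{-T}$. ∎

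## 6 Derivation of the Main Rates

The choice of $T$ makes the first term of (3) at most $1/(16\sqrt T)$. A large dimension does the same for the second term. Hence $\langle u_T,\widehat x_T\rangle$ has conditional mean at most $b/2$ on $\mathcal E$, and (2) leaves expected excess risk at least
$$\frac{T\varphi(\tau)}4=\min\Big\{\frac{GB}{640\,T\sqrt n},\ \frac{HB^2}{102400\,nT^2}\Big\}.\tag{4}$$
The first branch arises when the links are in the linear part of $h$, and the second when they are in its quadratic part. Appendix C completes the proof of Theorem 3.1.

## 7 Averaged Envelopes

**What the lower bound suggests.** The hard population behaves like a chain with Lipschitz constant $G/\sqrt n$. An optimal protocol should therefore smooth a machine's whole empirical risk, instead of smoothing single samples.

For a set $\mathcal S$ of $n$ samples with empirical risk $F_{\mathcal S}$, define
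$$e_{\mathcal S}(x)=\min_{y\in\mathcal X}\Big\{F_{\mathcal S}(y)+\frac\lambda2\|y-x\|^2\Big\},\qquad\Phi(x)=\mathbb E\,e_{\mathcal S}(x),$$
and let $p_{\mathcal S}(x)$ be the minimizer. The function $\Phi$ is convex and $\lambda$-smooth. One machine supplies an unbiased estimate of its gradient. Passing from $F$ to $\Phi$ costs $O(G^2/(\lambda n))$ only once, because $\Phi$ stays fixed across rounds.

**Algorithm 1 (Averaged envelopes).**

1. Set $R'=\min\{R,\lceil\sqrt M\rceil\}$, $k=R'-1$, and $\lambda=GR'/(B\sqrt n)$.
2. Reserve one machine. If $k\ge1$, form $k$ disjoint groups of $\lfloor(M-1)/k\rfloor$ other machines.
3. Run $k$ steps of accelerated stochastic gradient descent on $\Phi$ over $\mathcal X$. At the $t$th query point $x$, each machine in group $t$ broadcasts $\lambda(x-p_{\mathcal S}(x))$. Use the average as the stochastic gradient.
4. Let $\bar x$ be the result, with $\bar x=0$ if $k=0$. The reserved machine broadcasts the output $p_{\mathcal S}(\bar x)$.

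The excess risk is
$$O\Big(\frac{\lambda B^2}{R'^2}+\frac{G^2}{\lambda n}+\frac{GB}{\sqrt{Mn}}\Big),$$
and our $\lambda$ balances the first two terms. Appendix D proves this bound, handles rounding, and treats smooth losses.

## 8 Conclusion and Limitations

We determine, up to logarithmic terms, how many rounds convex learning from i.i.d. data requires. A factor $\log M$ remains between the lower and upper bounds, and the smooth upper bound uses $O(\log M)$ additional rounds. The hard dimension is exponential in $R$ up to logarithmic factors in the exponent, so the result concerns dimension-free guarantees. Polynomial dimension and generalized linear losses remain open. The lower bound counts bits, and does not cover messages of infinite precision.

## Appendix A. Gaussian Tools and the Hard Loss

### A.1 Basic properties

Put $\alpha=A^{-1/2}=1/(400T\sqrt n)$ and let $N\sim\Gamma_j$. We use four standard facts.

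**(F1) Singular values** (Davidson and Szarek, 2001). For $t\ge0$, each of the events $\sigma_{\max}(N)>1+\alpha+t$ and $\sigma_{\min}(N)<1-\alpha-t$ has probability at most $e^{-D_jt^2/2}$. Integrating the first tail gives $\mathbb E(\|N\|-2)_+^2\le2/D$.

**(F2) Second moments.** For fixed vectors, $\mathbb E\|Nu\|^2=\|u\|^2$ and $\mathbb E\|N^\top v\|^2=\alpha^2\|v\|^2$.

**(F3) Truncation.** The map $S\mapsto[S]$ is the Frobenius projection onto the operator-norm ball of radius $3$, so it is $1$-Lipschitz in Frobenius norm. It commutes with multiplication by orthogonal matrices, and $\|S-[S]\|=(\|S\|-3)_+$.

**(F4) Transport** (Talagrand, 1996). Let $\nu$ be a centered Gaussian law with independent coordinates of variance at most $1/D$. Any law $\mu$ has a coupling $(Z,Z')$ with $\nu$ such that
$$\mathbb E\|Z-Z'\|^2\le\frac2D\,\mathrm{KL}(\mu\|\nu).$$
An optimal coupling can be chosen measurably in $\mu$ (Villani, 2009, Corollary 5.22).

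The function $h$ is the Huber function on $r\ge0$ and vanishes on $r\le0$. It is convex and nondecreasing on $\mathbb R$, and $\varphi/2\le h\le\varphi$ on $r>0$. The map $y\mapsto h(\|y\|)$ is convex, $w$-Lipschitz, and $\beta$-smooth.

### A.2 Proof of Proposition 4.1

*Regularity.* The map $x\mapsto(\rho x_{j-1}-[S_j]^\top x_j)_{j\le T}$ is affine, and its linear part has norm at most $\rho+3\le4$. Hence $f(\cdot;z)$ is convex, $4w\sqrt T$-Lipschitz, and $16\beta$-smooth. These constants equal $G$ and $H$.

*Good event.* Let $\mathcal E$ be the event that all singular values of all $\Theta_j$ lie in $[1-2\alpha,1+2\alpha]$. Since $D_j\alpha^2\ge D$, fact (F1) gives
$$\mathbb P(\mathcal E^c)\le2Te^{-D/2}\le\frac1{256T}.$$
On $\mathcal E$,
$$\|\Theta_j\|\le2,\qquad\|I-\Theta_j^\top\Theta_j\|\le5\alpha,\qquad\|u_j\|\le(1+2\alpha)^T\le2 .$$
Fix such a $\Theta$. Then $\|S_j\|\le\frac12+\|N_j\|$, so (F1) and (F3) give
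$$\mathbb E\|S_j-[S_j]\|^2\le2/D .\tag{5}$$

*Risk of an arbitrary point.* The definition of $u_j$ gives the telescoping identity
$$\sum_{j=1}^T\langle u_{j-1},\,x_{j-1}-\Theta_j^\top x_j\rangle=b-\langle u_T,x_T\rangle .$$
Therefore $\sum_j\|x_{j-1}-\Theta_j^\top x_j\|\ge(b-\langle u_T,x_T\rangle)/2$. Jensen's inequality and (5) bound the expected value of link $j$ below by
$$h\big(\rho\|x_{j-1}-\Theta_j^\top x_j\|-B\sqrt{2/D}\big).$$
The condition $D\ge32AT$ implies $B\sqrt{2/D}\le\tau/4$. A second application of Jensen's inequality, now over $j$, gives
$$F(x)\ge T\,h\Big(\frac{\rho(b-\langle u_T,x_T\rangle)}{2T}-\frac\tau4\Big).$$

*Comparison point.* The point $x^\circ=(bu_1,\dots,bu_T)$ has norm at most $2b\sqrt T=B$. Its residual at link $j$ is
$$\rho b(I-\Theta_j^\top\Theta_j)u_{j-1}-bN_j^\top u_j+b(S_j-[S_j])^\top u_j .$$
By (F2) and (5), the three terms have $L^2$ norms at most $\frac52b\alpha$, $2b\alpha$, and $\frac12b\alpha$. Their sum is $5b\alpha=\tau/4$. Each link therefore has expected value at most
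$$\min\{w\tau/4,\ \beta\tau^2/16\}\le\varphi(\tau)/4 .$$
Thus $F^*\le T\varphi(\tau)/4$, which proves (2). ∎

## Appendix B. Transfer and Sequential Revelation

### B.1 Proof of Lemma 5.1

*One stage.* Define
$$\Xi_j=\Theta_j-\rho\sum_{m,i}N_{m,i,j}.$$
An entry of $\Xi_j$ has covariance $\rho/D_j-\rho/D_j=0$ with the same entry of any sample table $\rho\Theta_j+N_{m,i,j}$. Its covariance with every other sample entry is also zero. All variables are jointly Gaussian and centered, so $\Xi_j$ has conditional mean zero given the full data $\mathcal D$. Hence
$$\mathbb E[\Theta_j\mid\mathcal D]=\rho\sqrt n\sum_{m=1}^M\mathbb E[\bar N_{m,j}\mid\mathcal D].\tag{6}$$

*Product over stages.* The collections $(\Theta_j,(N_{m,i,j})_{m,i})$ are independent across $j$, and the stage-$j$ data depend only on collection $j$. They therefore remain independent given $\mathcal D$. The conditional mean of a product with one factor from each stage is the product of the conditional means. Multiplying (6) over $j$ and expanding gives
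$$\mathbb E[u_T\mid\mathcal D]=(\rho\sqrt n)^T\sum_\omega\mathbb E[u_\omega\mid\mathcal D].$$
Take the inner product with $v$ and average. ∎

### B.2 Proof of Lemma 5.2

Condition on $\Theta$. The inputs of the machines are now their noise matrices. These are independent across machines, and their law does not depend on $\Theta$. All bounds below are uniform in $\Theta$.

*Truncation.* Replace each factor of $u_\omega$ by its truncation, one at a time, starting from stage $T$. When factor $j$ is replaced, the later factors have norm at most $3$. The vector to its right is independent of it and has unit second moment. By (F1) and (F3), the total change in $L^2$ is at most
$$T3^T\sqrt{2/D}\le6^T\frac{\sqrt{s+D}}D .\tag{7}$$

*Runs.* Let $\omega$ have $q>R$ runs. Run $k$ has length $\ell_k$ and owner $o_k$, with $o_k\ne o_{k+1}$. Let $Z_k$ be the tuple of matrices $\bar N_{o_k,j}$ in this run, and let $\nu_k$ be its Gaussian law. The tuples $Z_k$ are independent.

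Let $W_k=W_k(Z_k)$ be the ordered product of the truncated matrices in run $k$. Put $y_0=u_0$ and $y_k=W_ky_{k-1}$. By (F3),
$$\|W_k\|\le3^{\ell_k},\qquad\|W_k(Z)-W_k(Z')\|_F^2\le T9^T\|Z-Z'\|^2 ,\tag{8}$$
where the last norm is the Euclidean norm of all entries. Under $\nu_k$, the law of $W_k$ is invariant under left multiplication by orthogonal matrices. We must bound $\mathbb E\langle v,y_q\rangle$.

*Information sets.* Write $\Pi_r$ for the first $r$ rounds and $\pi_r^m$ for the message of machine $m$ in round $r$. Set $k_0=q-R\ge1$ and $r_k=k-k_0$. Define
$$\mathcal G_q=\sigma(\Pi_R,Z_1,\dots,Z_{q-1}),$$
$$\mathcal G_k=\sigma\big(\Pi_{r_k},\ \pi^{o_{k+1}}_{r_k+1},\ Z_1,\dots,Z_{k-1}\big)\qquad(k_0\le k<q).$$
The vector $y_{k-1}$ is $\mathcal G_k$-measurable. Let $\mu_k$ be the conditional law of $Z_k$ given $\mathcal G_k$. It has three properties.

(i) *For $k>k_0$, the law $\mu_k$ is $\mathcal G_{k-1}$-measurable.* Fixing the variables that generate $\mathcal G_k$ imposes a separate condition on the input of each machine. The inputs thus remain independent, and $\mu_k$ depends only on the condition imposed on machine $o_k$. The extra message in $\mathcal G_k$ belongs to a different machine. The condition on $o_k$ is therefore determined by $\Pi_{r_k-1}$, by $\pi_{r_k}^{o_k}$, and by those $Z_i$ with $i<k$ that $o_k$ owns. Since $o_{k-1}\ne o_k$, these indices satisfy $i\le k-2$. All of these variables are $\mathcal G_{k-1}$-measurable.

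(ii) *We have $\mu_{k_0}=\nu_{k_0}$.* Indeed, $\mathcal G_{k_0}$ is generated by earlier tuples and by a first-round message of another machine. These are jointly independent of $Z_{k_0}$.

(iii) *We have $\mathbb E\,\mathrm{KL}(\mu_k\|\nu_k)\le s$.* The left side is the mutual information between $Z_k$ and the variables generating $\mathcal G_k$. The tuple $Z_k$ is independent of $Z_1,\dots,Z_{k-1}$, and the messages have entropy at most $s\ln2$.

*Revealed part of each map.* Given $\mathcal G_k$, couple $Z_k\sim\mu_k$ optimally with $Z_k'\sim\nu_k$, and put $W_k'=W_k(Z_k')$. Define
$$K_q=vv^\top,\qquad K_{k-1}=\mathbb E\big[(W_k-W_k')^\top(W_k-W_k')\mid\mathcal G_k\big]\quad(k_0\le k\le q).$$
The matrix $K_{k-1}$ is a function of $\mu_k$. By (i), $K_k$ is $\mathcal G_k$-measurable for $k_0\le k\le q$. By (ii), $K_{k_0-1}=0$. Combining (iii), (F4), and (8) gives
$$\mathbb E\operatorname{tr}K_k\le1+\frac{2T9^Ts}D\quad(k_0\le k\le q).\tag{9}$$
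Also, $\|K_q\|\le1$ and $\|K_k\|^{1/2}\le2\cdot3^{\ell_{k+1}}$ for $k<q$.

*Backward recursion.* Set $a_k=(\mathbb E\,y_k^\top K_ky_k)^{1/2}$ and decompose
$$y_k=W_k'y_{k-1}+(W_k-W_k')y_{k-1}.$$
Given $\mathcal G_k$, both $K_k$ and $y_{k-1}$ are fixed, and $Z_k'$ has law $\nu_k$. The first vector is thus rotation invariant. It has norm at most $3^T$ and dimension at least $D$, so
$$\mathbb E\big[\|K_k^{1/2}W_k'y_{k-1}\|^2\mid\mathcal G_k\big]\le\frac{9^T\operatorname{tr}K_k}D .$$
For the second vector,
$$\mathbb E\big[\|K_k^{1/2}(W_k-W_k')y_{k-1}\|^2\mid\mathcal G_k\big]\le\|K_k\|\;y_{k-1}^\top K_{k-1}y_{k-1}.$$
Minkowski's inequality and (9) now give
$$a_k\le\sqrt{2T}\,9^T\frac{\sqrt{s+D}}D+L_ka_{k-1},$$
where $L_q=1$ and $L_k=2\cdot3^{\ell_{k+1}}$ for $k<q$.

The recursion starts at $a_{k_0-1}=0$ and has at most $T$ steps. The product of all its multipliers is at most $6^T$. Therefore
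$$|\mathbb E\langle v,y_q\rangle|\le a_q\le\sqrt2\,T^{3/2}54^T\frac{\sqrt{s+D}}D\le108^T\frac{\sqrt{s+D}}D .$$
Adding (7) proves the lemma. ∎

## Appendix C. Proof of the Lower Bound

*Dimension.* Set
$$\Lambda=8192\,T(30MA)^{2T},\qquad D=\Big\lfloor\frac d{2A^T}\Big\rfloor .$$
Then $\log\Lambda$ has the order stated in Theorem 3.1. For $d\ge\Lambda$ we have $D\ge d/(4A^T)$ and $\sum_{j=1}^TD_j\le2A^TD\le d$. The assumptions $d\ge\Lambda$ and $s\le d^2/\Lambda$ give
$$D\ge\max\{32AT,\ 512T(30M)^{2T}\},\qquad s\le\frac{D^2}{512T(30M)^{2T}} .$$
Hence the second term of (3) is at most $1/(16\sqrt T)$. Since $M^R\le2^{T/2-4}$ and $2^T\ge T$, the first term obeys the same bound.

*Output correlation.* Apply (3) with $v=\widehat x_T/B$ and average over the seed. Since $\mathbb E\|u_T\|^2=1$, Cauchy–Schwarz gives
$$\mathbb E\big[\langle u_T,\widehat x_T\rangle\mathbf 1_{\mathcal E}\big]\le\frac{B}{8\sqrt T}+B\sqrt{\mathbb P(\mathcal E^c)}\le\frac{3B}{16\sqrt T}.$$
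Dividing by $\mathbb P(\mathcal E)\ge255/256$ yields
$$\mathbb E[\langle u_T,\widehat x_T\rangle\mid\mathcal E]\le\frac B{4\sqrt T}=\frac b2 .$$

*Excess risk.* Average (2) conditionally on $\mathcal E$. The function $h$ is convex and nondecreasing, and $\rho b/(4T)-\tau/4=\tau$. Thus
$$\mathbb E[F(\widehat x)-F^*\mid\mathcal E]\ge Th(\tau)-\frac{T\varphi(\tau)}4\ge\frac{T\varphi(\tau)}4 .$$
Some fixed $\Theta\in\mathcal E$ attains at least this value, and it determines $P$. Equation (4) and $T\le11R\log_2M$ give the second term of $\operatorname{Err}(R\log_2M)$, up to a universal constant.

*Statistical term.* For $G$-Lipschitz linear losses, every estimator based on $Mn$ samples has worst-case expected excess risk at least $cGB/\sqrt{Mn}$ on $\mathcal X$ (Nemirovski and Yudin, 1983; Agarwal et al., 2012). These losses lie in $\mathcal L(G,H)$ for every $H$. Choosing the loss with the larger of the two bounds proves Theorem 3.1. ∎

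## Appendix D. Upper Bounds

Let $x^*$ minimize $F$ on $\mathcal X$.

**Rounding.** Gradient messages have norm at most $G$. They are rounded without bias, coordinate by coordinate, to a grid of mesh $G/\sqrt{nd}$. This adds variance at most $G^2/n$. Points are rounded to within $\xi=B/(M\sqrt{Mn})$ and projected onto $\mathcal X$. Both kinds of message use $O(d\log(dMn))$ bits.

### D.1 Lipschitz losses

*Stability.* The envelope $e_{\mathcal S}$ is convex and $\lambda$-smooth, with gradient $\lambda(x-p_{\mathcal S}(x))$. Fix $x\in\mathcal X$ and write $p=p_{\mathcal S}(x)$. Strong convexity gives
$$\lambda\|x-p\|^2\le F_{\mathcal S}(x)-F_{\mathcal S}(p)\le G\|x-p\|,$$
so the gradient has norm at most $G$.

Let $p^{(i)}$ be the minimizer after sample $i$ is replaced by an independent copy. Adding the two strong convexity inequalities gives
$$\lambda\|p-p^{(i)}\|^2\le\frac{2G}n\|p-p^{(i)}\| .$$
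Hence $\|p-p^{(i)}\|\le2G/(\lambda n)$. By the Efron–Stein inequality, $\nabla e_{\mathcal S}(x)$ has variance at most $2G^2/n$. Moreover,
$$\mathbb E[F(p)-F_{\mathcal S}(p)]=\frac1n\sum_i\mathbb E[f(p^{(i)};z_i)-f(p;z_i)]\le\frac{2G^2}{\lambda n}.$$
Since $F_{\mathcal S}(p)\le e_{\mathcal S}(x)$ and $e_{\mathcal S}(x^*)\le F_{\mathcal S}(x^*)$,
$$\mathbb EF(p_{\mathcal S}(x))-F^*\le\Phi(x)-\Phi(x^*)+\frac{2G^2}{\lambda n}.\tag{10}$$

*Acceleration.* We use the following result of Lan (2012). Let $\Phi$ be convex and $\lambda$-smooth, and suppose unbiased gradients of variance at most $\varsigma^2$ are available. With $k$ queries in $\mathcal X$, accelerated stochastic gradient descent returns $\bar x\in\mathcal X$ with
$$\mathbb E\Phi(\bar x)-\min_{\mathcal X}\Phi\le C\Big(\frac{\lambda B^2}{k^2}+\frac{\varsigma B}{\sqrt k}\Big).$$
Each group in Algorithm 1 is independent of its query point and contains at least $M/(4k)$ machines. Including rounding, $\varsigma^2\le12kG^2/(Mn)$.

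If $k\ge1$, then $k\ge R'/2$. If $k=0$, then $\Phi(0)\le F^*+\lambda B^2/2$, which can be used directly in the derivation of (10). The reserved machine is independent of $\bar x$, so in both cases the excess risk is at most
$$C\Big(\frac{\lambda B^2}{R'^2}+\frac{G^2}{\lambda n}+\frac{GB}{\sqrt{Mn}}\Big)\le C'\Big(\frac{GB}{R\sqrt n}+\frac{GB}{\sqrt{Mn}}\Big).$$
Rounding the output adds at most $G\xi$. This proves the first part of Theorem 3.2.

### D.2 Smooth losses

We use the estimator of Johnson and Zhang (2013) with the anchored momentum of Allen-Zhu (2017). As in Lee et al. (2017), different epochs run on different machines.

**One epoch.** The inputs are $x,v\in\mathcal X$, $\theta\in(0,1/2]$, and $0<\gamma\le n/(4H)$. Put $\eta=\gamma/(n\theta)$, so that $\eta\theta H\le1/4$.

In the first round, a fresh group broadcasts its mean gradients at $x$. Their average is $\widehat g=\nabla F(x)+e$, with $\mathbb Ee=0$ and $\mathbb E\|e\|^2\le\varsigma^2$. In the second round, a fresh machine starts from $v_0=v$ and computes, for $i=1,\dots,n$,
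$$y_i=(1-\theta)x+\theta v_{i-1},\qquad g_i=\nabla f(y_i;z_i)-\nabla f(x;z_i)+\widehat g,\qquad v_i=\operatorname{Proj}_{\mathcal X}(v_{i-1}-\eta g_i).$$
It broadcasts $v^+=v_n$ and $x^+=(1-\theta)x+\frac\theta n\sum_{i=1}^nv_i$.

**Lemma D.1 (Progress in one epoch).** Before $x^+$ and $v^+$ are rounded,
$$\mathbb EF(x^+)-F^*\le(1-\theta)(F(x)-F^*)+\frac{\theta^2}{2\gamma}\big(\|v-x^*\|^2-\mathbb E\|v^+-x^*\|^2\big)+\gamma\varsigma^2 .$$

*Proof.* Set $y_i'=(1-\theta)x+\theta v_i$, $\delta_i=g_i-\nabla F(y_i)$, and
$$Q_i=F(x)-F(y_i)-\langle\nabla F(y_i),x-y_i\rangle\ge0 .$$

*One step.* Smoothness and convexity give
$$F(y_i')-F^*\le(1-\theta)(F(x)-F^*-Q_i)+\theta\langle\nabla F(y_i),v_i-x^*\rangle+\frac{H\theta^2}2\|v_i-v_{i-1}\|^2 .$$
The projection satisfies
$$2\eta\langle g_i,v_i-x^*\rangle\le\|v_{i-1}-x^*\|^2-\|v_i-x^*\|^2-\|v_i-v_{i-1}\|^2 .$$
Substitute $\nabla F(y_i)=g_i-\delta_i$, and use $\eta\theta H\le1/4$ with Young's inequality. The last two terms of the first display are then at most
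$$\theta\Big[\frac{\|v_{i-1}-x^*\|^2-\|v_i-x^*\|^2}{2\eta}+\eta\|\delta_i\|^2+\langle\delta_i,x^*-v_{i-1}\rangle\Big].$$

*Sampling noise.* Averaging over $z_i$ gives $\mathbb E_{z_i}\delta_i=e$. Co-coercivity of each sample gives $\mathbb E_{z_i}\|\delta_i\|^2\le2HQ_i+\|e\|^2$. Since $2\theta\eta H\le1-\theta$, the terms involving $Q_i$ have a nonpositive sum.

*Anchor noise.* Let $\widetilde v_i$ be the iterates obtained from the same samples with $e=0$. They are independent of $e$. Each update is nonexpansive in $v_{i-1}$, since it is a projected gradient step of size $\eta$ on a convex $\theta H$-smooth function. Hence $\|v_{i-1}-\widetilde v_{i-1}\|\le(n-1)\eta\|e\|$, and
$$\eta\,\mathbb E\|e\|^2+\mathbb E\langle e,x^*-v_{i-1}\rangle\le n\eta\varsigma^2 .$$

Average over $i$. The point $x^+$ is the mean of the $y_i'$, and $n\eta\theta=\gamma$. Convexity gives the claim. ∎

**Schedule.** If $R>\sqrt M$, Section D.1 already gives the centralized rate. Assume therefore that $H<\infty$ and $2\log_2M+5\le R\le\sqrt M$. Set
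$$J=\Big\lfloor\frac{R-1}4\Big\rfloor\ge\max\Big\{\frac{\log_2M}2,\frac R{10}\Big\}.$$
Use one round of Algorithm 1 to obtain a starting point $x=v$ with expected gap $\Delta_0\le CGB/\sqrt n$. Then run $2J$ epochs with groups of $\lfloor M/(8J)\rfloor$ machines. This uses at most $R$ rounds and $M$ machines, and $\varsigma^2\le32JG^2/(Mn)$.

*First phase.* Take $\theta=1/2$ for $J$ epochs. Since $\|v-x^*\|\le2B$, Lemma D.1 bounds the resulting expected gap by
$$\Delta_1\le2^{-J}\Delta_0+\frac{B^2}\gamma+2\gamma\varsigma^2 .$$

*Second phase.* Take $\theta_t=2/(t+4)$ for $t=0,\dots,J-1$. Then $(1-\theta_t)/\theta_t^2\le1/\theta_{t-1}^2$ for $t\ge1$. Divide Lemma D.1 by $\theta_t^2$ and sum. The final expected gap is at most
$$\frac4{(J+3)^2}\Big(2\Delta_1+\frac{2B^2}\gamma\Big)+J\gamma\varsigma^2\le C\Big(\frac{GB}{\sqrt{Mn}}+\frac{B^2}{\gamma J^2}+\frac{\gamma J^2G^2}{Mn}\Big).$$

*Rounding and parameter choice.* In each epoch, rounding changes $F(x^+)$ by at most $G\xi$ and $\|v^+-x^*\|^2$ by at most $4B\xi$. Since $J\xi\le B/\sqrt{Mn}$, these changes are absorbed by the first two terms. Finally, choose
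$$\gamma=\min\Big\{\frac n{4H},\ \frac{B\sqrt{Mn}}{GJ^2}\Big\}.$$
The excess risk is at most $C\big(GB/\sqrt{Mn}+HB^2/(nR^2)\big)$. Taking the better of this protocol and Algorithm 1 proves Theorem 3.2. ∎
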